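\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\pf}{\par\noindent Proof:\ }
\newcommand{\done}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\begin{document}
\title[EF-equivalent non-isomorphic models]
{A short construction of EF-equivalent non-isomorphic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

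\begin{abstract}
Havlin and Shelah found non-isomorphic models of size $\lambda$ which are
equivalent in EF games approximated by trees. They treated four cases, two of
them by PCF theory. We get all four from one elementary construction, a system
of parity conditions on intervals. For trees of size $\lambda$ it works for
every uncountable $\lambda$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
How similar can two models of size $\lambda$ be without being isomorphic? For
countable models in a countable vocabulary, equivalence in
$L_{\omega_1,\omega}$ already gives an isomorphism (Scott \cite{Scott}). For
uncountable models one measures similarity by long EF
(Ehrenfeucht--Fra\"\i ss\'e) games. The player ISO builds a partial
isomorphism, and the player AIS keeps naming elements which it must include. The
game is approximated by a tree $\cT$ if AIS must also climb $\cT$, one level at
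each stage, and loses when he can climb no further.

\medskip\noindent
Hyttinen and Tuuri \cite{HT} constructed non-isomorphic models equivalent in
such games when $\lambda=\lambda^{<\lambda}$. Shelah \cite{Sh836} treated games
of fixed length when $\lambda=\lambda^{\aleph_0}$. Havlin and Shelah \cite{HS}
then proved the result for trees in four cases. In two of them
$\lambda=\lambda^{\aleph_0}$ is regular or singular, and the tree is given by a
condition on countable sets. In the other two $\lambda$ is regular or singular,
$\cf(\lambda)>\beth_\omega$, and the tree has size $\lambda$; these use the
revised GCH theorem. Later Shelah \cite{Sh907} found, for every regular
uncountable $\lambda$ including $\aleph_1$, non-isomorphic models of size
$\lambda$ equivalent in the games of all lengths $<\lambda$. We have been able
to consult only the introductory part of \cite{Sh907}, and we claim no priority
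for removing the bound $\beth_\omega$. Our contribution is the proof.

\medskip\noindent
Several ideas are borrowed. From \cite{HS} we take the use of Boolean groups
whose zero is not named, the division of $\lambda$ into intervals whose right
ends ISO announces (the functions $g,h$ there), and the choice of a finite set
of maximal size at the end of the proof. Turning a system of parity equations
into a pair of structures is the method of Cai, F\"urer and Immerman
\cite{CFI}; our form of it is an infinite version of the one in \cite{AMR}.

The difference from \cite{HS} is in what a generator records. There it
describes ISO's play on a countable set. This calls for
$\lambda=\lambda^{\aleph_0}$, or for a substitute supplied by PCF theory. Here
it describes a single round, and finiteness is imposed round by round. No PCF
theory, elementary submodels or Ramsey theory is needed, and one argument serves
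for both regular and singular $\lambda$.

\medskip\noindent
In section \ref{sec-main} we give the construction. It is self-contained.

\medskip\noindent
In section \ref{sec-power} we deduce the two theorems of \cite{HS} for
$\lambda=\lambda^{\aleph_0}$.

\medskip\noindent
In section \ref{sec-size} we deduce the two theorems of \cite{HS} for trees of
size $\lambda$, assuming only that $\lambda$ is uncountable.

\section{Games with trees for uncountable $\lambda$}\label{sec-main}
\noindent
The idea can be seen for $\lambda=\aleph_1$ and a game with a fixed countable
number $\zeta$ of rounds. Take one copy of each interval $[\gamma,\delta)$,
$\gamma<\delta<\omega_1$, for each round $i<\zeta$. Ask for a set $R$ of these
such that, for every $\alpha<\omega_1$, an odd number of members of $R$ contain
$\alpha$, and only finitely many members of $R$ of any one round start at or
below $\alpha$. There is no such $R$: it would have finitely many members in
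each round, and countably many bounded intervals do not cover $\omega_1$. Yet
for $\zeta$ rounds ISO can meet whichever demands AIS points at, by laying
intervals end to end, one in each round.

For a tree we shall also allow a last, unbounded interval, provided that a piece
of a node is written on it. Further demands will make these pieces fit together
into a branch. We first recall the games of \cite{HS}.

\begin{definition}\label{def-game}
Let $\cT$ be a tree and let $M_1,M_2$ be models in one vocabulary. At stage
$\alpha$ of the game AIS picks a node $z_\alpha$ on level $\alpha$ of $\cT$,
above his earlier nodes, and a partial isomorphism $f_\alpha$ from $M_1$ to
$M_2$ is produced. Here $f_0=\emptyset$, and unions are taken at limits. At
stage $\alpha=i+1$, which we call \emph{round $i$}, AIS also picks
$A_1\subseteq M_1$ and $A_2\subseteq M_2$, and ISO must answer with
$f_{i+1}\supseteq f_i$ having $A_1$ in its domain and $A_2$ in its range.
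Whoever is first unable to move loses. The models are
\begin{enumerate}
\item \emph{$EF_{\cT,\mu}$ equivalent} if ISO has a winning strategy when AIS
must keep $|A_1\cup A_2|<1+\mu$;
\item \emph{$EF^*_\cT$ equivalent} if she has one when AIS must keep
$|A_1\cup A_2|<1+\alpha$ at stage $\alpha$.
\end{enumerate}
Clearly $EF^*_\cT$ equivalence implies $EF_{\cT,1}$ equivalence.
\end{definition}

\begin{definition}\label{def-control}
A \emph{tree of sequences} is a set $\cT$ of functions whose domains are
ordinals $<\lambda$, closed under initial segments and ordered by inclusion. A
family $\cD$ of bounded subsets of $\lambda$, with union $\lambda$,
\emph{controls} $\cT$ if:
\begin{enumerate}
\item either every countable subfamily of $\cD$ has an upper bound in
$(\cD,\subseteq)$, or $\cD$ is an increasing $\omega$-sequence;
\item $\cD$ and $L=\{z\rest u: z\in\cT,\ u\in\cD\}$ have size $\le\lambda$;
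\item there is no function $g$ with domain $\lambda$ such that each
$g\rest u$, $u\in\cD$, is included in a node of $\cT$.
\end{enumerate}
Here $z\rest u$ has domain $u\cap\Dom(z)$.
\end{definition}

\begin{theorem}\label{thm-main}
Suppose:
\begin{enumerate}
\item $\lambda$ is an uncountable cardinal;
\item $\cT$ is a tree of sequences, controlled by $\cD$.
\end{enumerate}
Then some two non-isomorphic models of size $\lambda$ are $EF_{\cT,\lambda}$
equivalent if $\lambda$ is regular, and $EF^*_\cT$ equivalent if $\lambda$ is
singular.
\end{theorem}

\pf We begin with a way of turning parity conditions into models.

\begin{definition}\label{def-system}
A \emph{system} consists of a set $X$ of variables and a set of conditions. Each
condition $C$ has a \emph{scope} $X_C\subseteq X$ and one of the \emph{types}
odd, even, finite. A set $R\subseteq X$ \emph{satisfies} $C$ if $R\cap X_C$ is
finite and, for the first two types, its size has the stated parity.

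The universe of $M_2$ consists of the pairs $(C,a)$ such that $a\subseteq X_C$
satisfies $C$. The universe of $M_1$ is defined in the same way after changing
every type ``odd'' to ``even''. Both models have:
\begin{enumerate}
\item for each condition $C$, a unary relation $P_C$, consisting of the elements
with first coordinate $C$;
\item for each $x\in X$, a binary relation $E_x$, which holds of $(C,a)$ and
$(C',a')$ iff $x\in X_C\cap X_{C'}$ and $(x\in a\Leftrightarrow x\in a')$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-system}
\begin{enumerate}
\item If $R$ satisfies all the conditions in a set $\cK$, then
\[
(C,a)\mapsto\bigl(C,\ a\mathbin{\triangle}(R\cap X_C)\bigr)\qquad(C\in\cK)
\]
is a partial isomorphism from $M_1$ to $M_2$, which maps $P_C^{M_1}$ onto
$P_C^{M_2}$ for each $C\in\cK$.
\item If $M_1\cong M_2$, then some $R$ satisfies all the conditions.
\end{enumerate}
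\end{lemma}

\pf (1) The finite set $R\cap X_C$ has the parity required by $C$, if any, so
the map is a bijection from $P_C^{M_1}$ to $P_C^{M_2}$. For
$x\in X_C\cap X_{C'}$ it changes the membership of $x$ in both $a$ and $a'$ or
in neither, so it preserves $E_x$ and its negation.

(2) An isomorphism sends each $(C,\emptyset)$ to some $(C,a_C)$. As it preserves
the relations $E_x$, the sets $a_C$ and $a_{C'}$ agree on $X_C\cap X_{C'}$. So
$R=\bigcup_C a_C$ has $R\cap X_C=a_C$ for every $C$.
\done{lem-system}

\noindent
Now we define our system. For $u\in\cD$ let $\ell_u<\lambda$ be the least
ordinal which includes $u$, and put
\[
\theta_u=\begin{cases}
\lambda&\text{if $\lambda$ is regular,}\\
(|\ell_u|+\aleph_0)^+&\text{if $\lambda$ is singular.}
\end{cases}
\]
In both cases $\theta_u$ is regular and uncountable,
$\ell_u<\theta_u\le\lambda$, and AIS names fewer than $\theta_u$ elements in
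each round $i<\ell_u$. This is all that we use about the two games.

\begin{definition}\label{def-ours}
There are two kinds of variables.
\begin{enumerate}
\item A \emph{block on $u\in\cD$} is a tuple $(u,i,s,\gamma,\delta)$, where
$i\le\ell_u$, $s\in L$, $\Dom(s)=u\cap i$, $\gamma<\delta\le\theta_u$, and
$\delta=\theta_u$ iff $i=\ell_u$. It has \emph{round} $i$ and \emph{label} $s$,
\emph{starts} on $u$ at $\gamma$, and \emph{covers} the ordinals in
$[\gamma,\delta)$. It is \emph{final} if $i=\ell_u$; then its label has domain
$u$.
\item A \emph{link} between distinct $u,v\in\cD$ is a pair
$(t,\{(u,\gamma),(v,\gamma')\})$, where $t\in L$, $\Dom(t)\subseteq u\cap v$,
$\gamma<\theta_u$ and $\gamma'<\theta_v$. It has \emph{label} $t$, and
\emph{starts} on $u$ at $\gamma$ and on $v$ at $\gamma'$.
\end{enumerate}
For $u\in\cD$ and $\alpha<\theta_u$, the \emph{conditions at $(u,\alpha)$} are
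the following.
\begin{itemize}
\item $\Cov(u,\alpha)$, of type odd. Its scope consists of the blocks on $u$
which cover $\alpha$.
\item $\Fin(u,\alpha,i)$ for $i\le\ell_u$, of type finite. Its scope consists of
the blocks on $u$ of round $i$ which start at or below $\alpha$.
\item $\Link(u,\alpha,v,t)$ for $v\in\cD\setminus\{u\}$ and $t\in L$ with
$\Dom(t)\subseteq u\cap v$, of type even. Its scope consists of the blocks on
$u$ which cover $\alpha$ and whose label includes $t$, together with the links
between $u$ and $v$ with label $t$ which start on $u$ at or below $\alpha$.
\end{itemize}
\end{definition}

\noindent
Let $M_1,M_2$ be the models of this system. By \ref{def-control}(2) there are at
most $\lambda$ variables and conditions. Both models contain the elements
$(\Fin(u,\alpha,0),\emptyset)$, and $\sup_u\theta_u=\lambda$. So both have size
$\lambda$.

\begin{claim}\label{cl-equiv}
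ISO has a winning strategy.
\end{claim}

\pf During the play ISO \emph{takes} variables. For each $u\in\cD$ she also
builds a strictly increasing continuous sequence
$\langle\gamma^u_i:i\le\ell_u+1\rangle$ with $\gamma^u_0=0$. In round $i$ she
knows the nodes $z_k$, $k\le i$, and does the following.
\begin{enumerate}
\item For each $u$ with $i<\ell_u$ she chooses
$\gamma^u_{i+1}\in(\gamma^u_i,\theta_u)$ above every $\alpha$ such that
$A_1\cup A_2$ contains some $(C,a)$ with $C$ a condition at $(u,\alpha)$. For
each $u$ with $i=\ell_u$ she puts $\gamma^u_{i+1}=\theta_u$.
\item For each $u$ with $i\le\ell_u$ she takes the block
$(u,i,z_i\rest u,\gamma^u_i,\gamma^u_{i+1})$.
\item For each $t\in L$ such that $i$ is least with $t\subseteq z_i$, and all
distinct $u,v\in\cD$ which include $\Dom(t)$, she takes the link
$(t,\{(u,\gamma^u_i),(v,\gamma^v_i)\})$.
\end{enumerate}
Step (1) is possible, and $\gamma^u_i<\theta_u$ for all $i\le\ell_u$, because
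$\theta_u$ is regular and exceeds both $\ell_u$ and the number of elements
named. In step (3) the minimality of $i$ gives $i\le\ell_u,\ell_v$, so the link
is defined. We check:
\begin{itemize}
\item[$(*)$] If the block taken on $u$ in round $j$ covers $\alpha$, and $C$ is
a condition at $(u,\alpha)$, then the set of variables taken in rounds $\le j$
satisfies $C$, and no member of $X_C$ is taken later.
\end{itemize}
Every member of $X_C$ starts on $u$ at or below $\alpha$. If it is taken in
round $k$, it starts on $u$ at $\gamma^u_k$, and $\gamma^u_k\le\alpha$ iff
$k\le j$. This proves the second assertion. For the first, ISO has taken exactly
one member of the scope of $\Cov(u,\alpha)$, and at most one of the scope of
$\Fin(u,\alpha,i)$. From the scope of $\Link(u,\alpha,v,t)$ she has taken one
block and one link if $t\subseteq z_j$, and nothing otherwise. So $(*)$ holds.

At the end of round $i$, let $R$ be the set of variables taken so far. Let $\cK$
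consist of the conditions at those $(u,\alpha)$ for which a block on $u$ in $R$
covers $\alpha$. By $(*)$, $R$ satisfies them all, and ISO plays the map of
\ref{lem-system}(1) as $f_{i+1}$. Again by $(*)$, it extends her earlier maps.
The blocks on $u$ in $R$ cover all of $\gamma^u_{i+1}$ if $i<\ell_u$, and all of
$\theta_u$ otherwise. So by step (1) the domain of $f_{i+1}$ includes $A_1$ and
its range includes $A_2$. Thus ISO always has a move.
\done{cl-equiv}

\begin{claim}\label{cl-noniso}
There is no isomorphism from $M_1$ onto $M_2$.
\end{claim}

\pf Otherwise, by \ref{lem-system}(2), some $R$ satisfies all the conditions.
From now on ``block'' and ``link'' refer to members of $R$.

Every countable subset of $\theta_u$ is bounded. So the conditions $\Fin$ imply
that there are only finitely many blocks on $u$ of each round. Likewise the
conditions $\Link$ imply that there are only finitely many links between $u$ and
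$v$ with a given label.

In particular, the set $F_u$ of final blocks on $u$ is finite. The other blocks
on $u$ are fewer than $\theta_u$, and each is bounded in $\theta_u$. Hence, for
all large enough $\alpha<\theta_u$, the blocks on $u$ which cover $\alpha$ are
exactly the members of $F_u$. By $\Cov(u,\alpha)$, $|F_u|$ is odd. So the set
\[
c_u=\{t: t\text{ is the label of an odd number of members of }F_u\}
\]
is finite and non-empty. Its members lie in $L$ and have domain $u$. We show:
\begin{itemize}
\item[$(**)$] If $u\subsetneq v$ are in $\cD$, then every $t\in c_u$ has an
extension in $c_v$.
\end{itemize}
By $\Link(u,\alpha,v,t)$ for large $\alpha<\theta_u$, the number of links
between $u$ and $v$ with label $t$ is odd. So by $\Link(v,\beta,u,t)$ for large
$\beta<\theta_v$, an odd number of members of $F_v$ have a label which includes
$t$. One of these labels occurs an odd number of times, which proves $(**)$.

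It remains to choose pairwise compatible $t_v\in c_v$ for cofinally many
$v\in\cD$. Their union is then a function with domain $\lambda$ which
contradicts \ref{def-control}(3).

If $\cD$ is an increasing $\omega$-sequence, choose them one after another by
$(**)$. Otherwise countable subfamilies of $\cD$ have upper bounds. By $(**)$,
$u\subseteq v$ implies $|c_u|\le|c_v|$, so the numbers $|c_u|$ are bounded. Fix
$u$ with $|c_u|$ maximal, and fix $t\in c_u$. For $v\supseteq u$, each member of
$c_u$ has exactly one extension in $c_v$; let $t_v$ be the extension of $t$. If
$u\subseteq v\subseteq w$, then $t_v$ has an extension in $c_w$, and this must
be $t_w$. As $\cD$ is directed, the functions $t_v$ are pairwise compatible.
\hfill$\square_{\ref{cl-noniso}}\,\square_{\ref{thm-main}}$

\section{$\lambda=\lambda^{\aleph_0}$}\label{sec-power}
\noindent
The trees considered in \cite{HS} for such $\lambda$ may have more than
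$\lambda$ nodes, but they have only $\lambda$ countable pieces.

\begin{definition}\label{def-F}
Let $\cF$ be a set of partial functions from $\lambda$ to $\lambda$. As in
\cite{HS}, $\boxtimes_{\cF,\lambda}$ means that no member of $\cF$ has domain
$\lambda$, and that a partial function from $\lambda$ to $\lambda$ belongs to
$\cF$ exactly when all its countable restrictions do. The tree $\cT_\cF$
consists of the members of $\cF$ whose domain is an ordinal, ordered by
inclusion.
\end{definition}

\begin{theorem}\label{thm-power}
Suppose:
\begin{enumerate}
\item $\lambda=\lambda^{\aleph_0}$ is infinite;
\item $\boxtimes_{\cF,\lambda}$, and $\cT=\cT_\cF$.
\end{enumerate}
Then some two non-isomorphic models of size $\lambda$ are $EF_{\cT,\lambda}$
equivalent if $\lambda$ is regular, and $EF^*_\cT$ equivalent (hence
$EF_{\cT,1}$ equivalent) if $\lambda$ is singular.
\end{theorem}

\pf $\cF$ is closed under restrictions, so $\cT$ is a tree of sequences. Let
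$\cD=[\lambda]^{\le\aleph_0}$. Its members are bounded, since
$\cf(\lambda)>\aleph_0$ by K\"onig's theorem. It is closed under countable
unions, and $|\cD|,|L|\le\lambda^{\aleph_0}=\lambda$. A function $g$ as in
\ref{def-control}(3) would have all its countable restrictions in $\cF$, so it
would be a member of $\cF$ with domain $\lambda$. Thus $\cD$ controls $\cT$, and
\ref{thm-main} applies.
\done{thm-power}

\section{Trees of size $\lambda$}\label{sec-size}
\noindent
In \cite{HS} the next theorem is proved for $\cf(\lambda)>\beth_\omega$.

\begin{theorem}\label{thm-size}
Suppose:
\begin{enumerate}
\item $\lambda$ is an uncountable cardinal;
\item $\cS$ is a tree with at most $\lambda$ nodes and no chain of order type
$\lambda$.
\end{enumerate}
Then some two non-isomorphic models of size $\lambda$ are $EF_{\cS,\lambda}$
equivalent if $\lambda$ is regular, and $EF^*_\cS$ equivalent if $\lambda$ is
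singular.
\end{theorem}

\pf For $z\in\cS$ let $\bar z$ be the increasing enumeration of the nodes
strictly below $z$. Then $\cT=\{\bar z:z\in\cS\}$ is a tree of sequences. The
map $z\mapsto\bar z$ preserves levels and order, so a winning strategy for ISO
with $\cT$ gives one with $\cS$.

Let $\cD$ be the set of all ordinals $<\lambda$ if $\cf(\lambda)>\aleph_0$, and
an increasing $\omega$-sequence of ordinals cofinal in $\lambda$ otherwise. Then
$L\subseteq\cT$, so $|L|\le\lambda$. A function $g$ as in \ref{def-control}(3)
would enumerate a chain of order type $\lambda$ in $\cS$. Thus $\cD$ controls
$\cT$, and \ref{thm-main} applies.
\done{thm-size}

\begin{remark}
For regular uncountable $\lambda$, let $\cS$ consist of a root and, above it,
disjoint chains of all lengths $<\lambda$. Then \ref{thm-size} gives one pair of
non-isomorphic models of size $\lambda$ on which ISO wins the game of every
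length $<\lambda$. This is the theorem of \cite{Sh907} quoted in the
introduction.
\end{remark}

\end{document}
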